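# Optimal Bayesian reconstruction of gravitational wave burst signals from a finite catalog of core collapse simulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a gravitational wave burst can be reconstructed when its shape is known only through a catalog of $m$ simulated waveforms. Suppose that $M$ subspaces of dimension $k$ capture all but a fraction $\varepsilon$ of the mean power of the waveform population; principal component analysis is the case $M=1$. We construct a hierarchical Bayesian reconstruction whose relative mean squared error at signal-to-noise ratio $\rho\ge4$ is at most $\varepsilon+5kM/m+(2.4k+8\ln M)/\rho^2$. The bound holds for all $k$ and $M$ at once, for every population, and for data of any length. An unknown distance and arrival time have an explicit additional cost. A matching lower bound shows that, in the worst case, no method can reduce the excess over $\varepsilon$ by more than a constant factor. We also find the exact constants in the noise-limited and catalog-limited regimes. Finally, we exhibit populations on which principal component regression, with any number of components, is less accurate by a factor of order $\rho^2/\ln\rho$. All results are analytic.

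## I. Introduction

Gravitational waves from compact binaries are now observed routinely, while the burst from a stellar core collapse still awaits detection. A Galactic event may be the only one for decades, so its waveform should be recovered as accurately as the data allow. Knowledge of that waveform comes from expensive simulations, collected in catalogs of a few hundred to a few thousand entries [1, 2].

Röver et al. [3], building on Heng [4], compressed such a catalog by principal component analysis (PCA) and fitted the leading components to the data by Bayesian regression. They demonstrated the reconstruction on three injected signals. They left open how many components to keep and how many simulations are needed.

Several approaches have followed. Principal component regression has been extended to model selection, parameter estimation and third-generation detectors [5–7]. Other analyses use catalog entries as templates [8], fit parametrized bounce waveforms [9, 10], emulate the catalog with a generative network [11], or replace it with wavelets [12, 13]. These methods are assessed through injections. To our knowledge, none has a bound on its reconstruction error for a finite catalog, and the best attainable error has not been identified.

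In statistics, learned denoisers have been studied for linear filters [14, 15] and for data concentrated on a union of subspaces [16]. The closest results for arbitrary populations concern fitting $M$ subspaces of dimension $k$ to $m$ samples. The fitted subspaces exceed the optimal truncation error by at most $\sqrt{kM/m}$, up to logarithms [17], and this order cannot be improved for that fit [18].

In this paper we show that for reconstruction the cost of a finite catalog is only $kM/m$, and that this order is optimal. The gain comes from averaging over collections of subspaces instead of committing to one.

We use three established tools: exponential weighting of regressions [19, 20], progressive mixtures [21, 22], and Gaussian combinations of sample vectors as in randomized PCA [23]. Learning a prior from related problems at a fast rate was studied by Riou et al. [24]. The new ingredient is a prior under which a nearly optimal collection of subspaces costs only of order $k+\ln M$ nats per catalog entry, whatever the length of the data.

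Section II describes the catalog. Section III presents the reconstruction, its error bound and its optimality. Section IV compares it with existing methods on two examples, and Section V concludes. The proofs are in the appendices.

## II. Waveform catalogs and dimension reduction

We assume stationary Gaussian noise with a known spectrum and work with whitened time series in $\mathbb R^N$. The Euclidean inner product is then the usual noise-weighted one. Each simulated waveform is aligned at bounce, whitened and normalized, giving unit vectors $x_1,\dots,x_m$.

We assume that these vectors and the shape $x$ of the observed signal are independent draws from one unknown distribution, the *population*. This holds when the simulations are faithful and their input parameters are drawn from the astrophysical prior. The population is otherwise arbitrary.

Its compressibility is measured by the truncation error

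$$
\varepsilon_{k,M}=\min_{V_1,\dots,V_M}\ \mathrm E\Big[\min_{l\le M}\operatorname{dist}^2(x,V_l)\Big],\tag{1}
$$

where the $V_l$ are linear subspaces of dimension at most $k$. For $M=1$ this is the sum of all but the $k$ largest eigenvalues of $\mathrm E[xx']$. It is the error left by a noise-weighted PCA of an infinite catalog.

A larger $M$ allows different bases for different parts of the population, such as ranges of rotation rate or equations of state. Power that has no low-dimensional description, such as that from convection, remains in $\varepsilon_{k,M}$.

## III. Analysis strategy

### A. Definitions

The data are

$$
y=s+z,\qquad s=\rho\,U_Tx,\qquad z\sim\mathrm N(0,I_N).\tag{2}
$$

Here $\rho$ is the signal-to-noise ratio (SNR), and the orthogonal matrix $U_T$ is the cyclic shift to the arrival time $T$. Both $\rho$ and $T$ are fixed but unknown. The time lies on a finite grid with prior weights $w_T$.

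A reconstruction $\hat s$ is a function of $y$ and the catalog. Its error is

$$
R=\mathrm E\|\hat s-s\|^2/\rho^2,\tag{3}
$$

averaged over the noise, the signal shape and the catalog. If $\mu$ is the match between $\hat s$ and $s$, then $1-\mu^2=\min_c\|c\hat s-s\|^2/\rho^2$. Hence $R$ also bounds the mean mismatch $\mathrm E[1-\mu^2]$.

### B. Model 1: Averaged linear regression model

For a given basis and arrival time, regression with a flat prior as in [3] returns $Py$, where $P$ projects orthogonally onto the shifted basis. Its mean squared error is $\|s-Ps\|^2+\operatorname{tr}P$.

Given a prior $\pi$ on projectors, we average these regressions under a tempered posterior:

$$
\hat s=\frac{\int Py\;e^{\|Py\|^2/4-\operatorname{tr}P/2}\,\pi(dP)}{\int e^{\|Py\|^2/4-\operatorname{tr}P/2}\,\pi(dP)}.\tag{4}
$$

For every signal $s$,

$$
\mathrm E_z\|\hat s-s\|^2\le-4\ln\int e^{-(\|s-Ps\|^2+\operatorname{tr}P)/4}\,\pi(dP).\tag{5}
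$$

This inequality is due to Leung and Barron [19] (see [20] for continuous priors), and we recall its proof in Appendix A. It remains to obtain a good prior from the catalog.

### C. Model 2: Hierarchical subspace model

Split the catalog into its first $n_1\ge1$ and last $n_2\ge1$ entries, with $n_1+n_2=m$. The first part proposes subspaces and the second part weights them.

A *library* $\Lambda$ is a list of subspaces $V_1,\dots,V_M$. Its prior $\mu_0$ is defined as follows.

1. Draw integers $k,M\ge1$ with probability $2^{-k-M}$.
2. For each $j\le n_1$, independently draw a label $l_j$ uniformly from $\{1,\dots,M\}$ and a vector $b_j\sim\mathrm N(0,I_k)$.
3. Let $V_l$ be the span of the $k$ vectors $\sum_{j:\,l_j=l}b_{ji}x_j$, for $i=1,\dots,k$.

For a trial value $r>0$ of the squared SNR, a library explains a waveform with the score

$$
f_r(\Lambda,x)=\frac1M\sum_{l=1}^Me^{-(r\operatorname{dist}^2(x,V_l)+k)/4}.\tag{6}
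$$

The second part of the catalog updates the prior to

$$
\mu_{r,t}(d\Lambda)\propto\mu_0(d\Lambda)\prod_{j=1}^tf_r(\Lambda,x_{n_1+j}),\qquad 0\le t\le n_2.\tag{7}
$$

Let $Z_r$ be the normalizing integral for $t=n_2$, and put $B_r=-4\ln Z_r/(rn_2)$. This number is determined by the catalog alone.

The prior $\pi$ in Eq. (4) is now generated in three steps.

1. Draw $r$ from a grid with weights $w_r$, and draw $T$ with weights $w_T$.
2. Draw $t$ uniformly from $\{0,\dots,n_2-1\}$, and then $\Lambda$ from $\mu_{r,t}$.
3. Choose one subspace $V_l$ of $\Lambda$ uniformly, and let $P$ project onto $U_TV_l$.

Neither $k$ nor $M$ has to be chosen by the analyst.

### D. Accuracy of the reconstruction

**Theorem 1.** *For every population, every $N$, $\rho$ and $T$, and every grid value $r\le\rho^2$, the reconstruction satisfies*

$$
R\le\mathrm E[B_r]+\frac4{\rho^2}\ln\frac1{w_rw_T}.\tag{8}
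$$

*For all $k,M\ge1$ and $\delta>0$, writing $\varepsilon=\varepsilon_{k,M}$,*

$$
\mathrm E[B_r]\le\varepsilon+\frac{kM(1+\delta^2)-1+\varepsilon}{n_1}
+\frac1r\left[k+\frac{4m}{n_2}\ln M+\frac{2kn_1}{n_2}\ln(1+\delta^{-2})+\frac{3(k+M)}{n_2}\right].\tag{9}
$$

*In particular, if $n_1=n_2$ and $16\le r\le\rho^2$, then*

$$
R\le\min_{k,M}\left\{\varepsilon_{k,M}+\frac{5kM}m+\frac{2.4k+8\ln M}r\right\}+\frac4{\rho^2}\ln\frac1{w_rw_T}.\tag{10}
$$

The proof is in Appendix B. Its idea is that a good library is obtained by specifying, for each of the first $n_1$ waveforms, its group and a rough value of its $k$ coefficients. This description has length proportional to $n_1$, but its cost is shared among the other $n_2$ waveforms. What remains is of the same order as the cost of fitting one signal in noise.

If $\rho$ and $T$ are known, we take $r=\rho^2$ and the last term of Eq. (10) vanishes. Otherwise, the sixteen values $r=2^4,\dots,2^{19}$ with $w_r=1/16$ provide an $r>\rho^2/2$ for every SNR between 4 and 1000.

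Equation (8) holds for any $\mu_0$ built from the first $n_1$ waveforms, including a finite list of candidate libraries. Thus $B_r$ gives a check of a catalog's adequacy: its expectation bounds the error without reference to $\varepsilon_{k,M}$.

Existing bases can also be retained. Give half of the prior mass to the PCA subspaces of the whole catalog, with relative weight $1/[k(k+1)]$ on the first $k$ components. This adds $4\ln2/\rho^2$ to Eqs. (8) and (10). By Eq. (5), for *every* signal and every $k$, the mean squared error then exceeds that of $k$-component regression at the true arrival time by at most $4\ln[2k(k+1)/w_T]$.

### E. Optimality

Let $R^*$ be the smallest worst-case error that any method can achieve over populations with $\varepsilon_{k,M}\le\varepsilon$. We take the supremum over the data length $N$, and allow the method to know $k$, $M$, $\varepsilon$, $\rho$ and $T$. Put

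$$
\Delta=\frac{k+\ln M}{\rho^2}+\frac{kM}m.\tag{11}
$$

**Theorem 2.**

*(a) If $k\ge2$, $\rho\ge4$, $m$ is even and $\Delta\le1-\varepsilon$, then*

$$
\varepsilon+\Delta/35\le R^*\le\varepsilon+8\Delta.\tag{12}
$$

*(b) Fix $k$ and $0<\varepsilon<1$, and let $M=1$. If $\rho\to\infty$ and $m/\rho^2\to\infty$, then*

$$
R^*=\varepsilon+\frac{k+o(1)}{\rho^2}.\tag{13}
$$

*(c) Fix $k$, $M$ and $0<\varepsilon<1$. If $m\to\infty$ and $\rho^2/m\to\infty$, then*

$$
R^*=\varepsilon+\frac{kM-1+\varepsilon+o(1)}m.\tag{14}
$$

*In each case the upper bound is attained by Model 2 with a suitable split of the catalog.*

The proof is in Appendix C. The lower bounds apply to every use of the catalog, including surrogate models and neural networks.

For a single basis, the theorem gives a rule for the catalog size. In the worst case, the catalog limits the accuracy when $m\ll\rho^2$ and the detector noise limits it when $m\gg\rho^2$. The required number of simulations is therefore set by the square of the SNR.

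## IV. Application

In this section $\rho\ge4$ and $T$ are known to all methods, $m$ is even, and Model 2 uses $n_1=n_2$. The proofs are in Appendix D.

### A. Smooth families with a stochastic component

Suppose that $x=h(\theta)+\zeta$, where the physical parameters $\theta\in[0,1]^d$ have an arbitrary distribution. The stochastic part satisfies $\mathrm E[\zeta\mid\theta]=0$ and $\mathrm E\|\zeta\|^2=\varepsilon_0$.

Assume that $h$ has smoothness $\beta$ in the following sense. For each $\theta_0$ there is a vector-valued polynomial $p$ of degree less than $\beta$ with $\|h(\theta)-p(\theta)\|\le L\|\theta-\theta_0\|_\infty^\beta$ for all $\theta$.

**Theorem 3.** *Fix $d$, $\beta$, $L>0$ and $0<\varepsilon_0<1$. For every such family, Model 2 satisfies*

$$
R\le\varepsilon_0+C\left(m^{-2\beta/(2\beta+d)}+\frac{\ln\rho}{\rho^2}\right).\tag{15}
$$

*For large $m$ and $\rho$, the worst-case error of any method is at least the same expression with another positive constant. This remains true if the method is given the parameters of the catalog entries.*

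*For large $\rho$ and every $m$, any linear filter $\hat s=Ay$, with $A$ determined by the catalog, has worst-case error at least $\varepsilon_0+c\rho^{-4\beta/(2\beta+d)}$. The constants depend only on $d$, $\beta$, $L$ and $\varepsilon_0$.*

The first term in the parentheses is Stone's rate for regression on known parameters [25]. Model 2 attains it without using the parameters, their number or the smoothness.

Linear filters include PCA regression with $k$ chosen from the catalog, and the posterior mean under any zero-mean Gaussian prior. For $d=4$ and $\beta=2$, their worst-case excess error decays no faster than $1/\rho$. That of Model 2 decays as $m^{-1/2}+\ln\rho/\rho^2$.

### B. Comparison with basis and template methods

One might hope to close this gap by letting the data select the components, as proposed in [3]. Call a reconstruction a *basis method* if

$$
\hat s=\sum_ic_i\,(e_i\cdot y)\,e_i,\qquad c_i\ge0.\tag{16}
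$$

Here the orthonormal basis $\{e_i\}$ may depend in any way on the catalog, and the $c_i$ may depend in any way on the catalog and the data.

This class contains the posterior mean under every prior that is invariant under separate sign changes of the coefficients $s_i=e_i\cdot s$. Indeed, the posterior mean of $s_i$ is then an average of $|s_i|\tanh(|s_i|\,e_i\cdot y)$. In white noise the class therefore contains both models of [3], as well as reversible jump selection of the number or subset of components.

A *template method* returns a multiple of a single catalog entry.

**Theorem 4.** *There is an absolute constant $C$ with the following property. For every $\rho\ge4$ there is a population on which, for all $m\le\rho^4$, every basis method and every template method has $R\ge1/10$, whereas Model 2 has*

$$
R\le C\rho^2\ln\rho/m.\tag{17}
$$

For $m$ of order $\rho^4$, the errors differ by a factor of at least order $\rho^2/\ln\rho$. A gain is already present once $m\gg\rho^2\ln\rho$.

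This threshold is nearly the right one. Since $\varepsilon_{kM,1}\le\varepsilon_{k,M}$, Eq. (10) shows that a single subspace of dimension $kM$ already gives the optimal order when $m\le\rho^2$.

## V. Conclusions and outlook

We have constructed a catalog-based reconstruction with a finite-sample error bound and shown that the bound is optimal up to a constant factor. The optimal error consists of the truncation error, a noise term of order $(k+\ln M)/\rho^2$, and a catalog term of order $kM/m$. Methods that shrink coefficients in one basis cannot attain this accuracy in general, however the basis and the shrinkage are chosen.

The constants are those of a worst case. For $k=10$, $M=1$ and known $\rho$ and $T$, the excess in Eq. (10) is below $0.04$ when $m=1824$ and $\rho=50$. It is about $0.63$ when $m=128$ and $\rho=10$, where the bound says little. These are the catalog sizes of [2] and [3], and we use them only for scale, since those catalogs are grids and not random samples. The lower bounds concern long data segments, and a short analysis window may permit smaller errors.

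We have not implemented the method, and we make no claim about its running time or its performance on a particular catalog. The distributions in Eq. (7) are natural targets for sequential Monte Carlo and need to be computed only once per catalog and noise spectrum. The coverage of credible bands, the estimation of physical parameters, and the exact constant when $m$ is comparable to $\rho^2$ are left for future work.

## Appendix A: Error of the averaged regression

We use the Gibbs inequality. For probability measures $\pi$ and $Q$, and a function $G$ bounded below,

$$
-\ln\int e^{-G}d\pi\le\int G\,dQ+\mathrm{KL}(Q\|\pi),\tag{A1}
$$

with equality for $Q\propto e^{-G}\pi$. Here KL is the Kullback–Leibler divergence.

Put $S_P=\|y-Py\|^2+2\operatorname{tr}P-N$, so that $\mathrm E_zS_P=\|s-Ps\|^2+\operatorname{tr}P$. The weights in Eq. (4) are proportional to $e^{-S_P/4}\pi$. Denote averages under them by $\langle\cdot\rangle$, and let $\sigma^2=\langle\|Py\|^2\rangle-\|\hat s\|^2$. Then

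$$
\|y-\hat s\|^2=\langle\|y-Py\|^2\rangle-\sigma^2,\qquad
\operatorname{div}\hat s=\langle\operatorname{tr}P\rangle+\sigma^2/2.
$$

The function $\hat s$ and its derivatives grow at most polynomially in $y$. Gaussian integration by parts therefore gives

$$
\mathrm E_z\|\hat s-s\|^2=\mathrm E_z\big[\|y-\hat s\|^2+2\operatorname{div}\hat s-N\big]=\mathrm E_z\langle S_P\rangle.
$$

By Eq. (A1) and its equality case, for every $Q$,

$$
\langle S_P\rangle\le-4\ln\int e^{-S_P/4}d\pi\le\int S_P\,dQ+4\,\mathrm{KL}(Q\|\pi).
$$

Choose $Q\propto e^{-\mathrm E_zS_P/4}\pi$, which does not depend on $y$. Taking expectations gives Eq. (5).

## Appendix B: Proof of Theorem 1

### 1. From the catalog to the signal

Let $\pi_r$ be the distribution of the unshifted subspace $V$ given $r$, and put $F_t(x)=\int f_r(\Lambda,x)\,\mu_{r,t}(d\Lambda)$. With $\kappa=\rho^2/r\ge1$, Jensen's inequality and $\dim V\le k$ give

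$$
\int e^{-(\rho^2\operatorname{dist}^2(x,V)+\dim V)/4}d\pi_r
\ge\left[\int e^{-(r\operatorname{dist}^2(x,V)+\dim V)/4}d\pi_r\right]^\kappa
\ge\left[\frac1{n_2}\sum_{t=0}^{n_2-1}F_t(x)\right]^\kappa.
$$

Apply Eq. (5) conditionally on $x$ and the catalog, keeping only the part of $\pi$ that belongs to $r$ and the true $T$. Convexity of $-\ln$ yields

$$
R\le\frac4{rn_2}\sum_{t=0}^{n_2-1}\mathrm E[-\ln F_t(x)]+\frac4{\rho^2}\ln\frac1{w_rw_T}.
$$

The function $F_t$ depends only on $x_1,\dots,x_{n_1+t}$. We may therefore replace $x$ by $x_{n_1+t+1}$ in the $t$th expectation. By Eq. (7), $\prod_{t=0}^{n_2-1}F_t(x_{n_1+t+1})=Z_r$. This proves Eq. (8).

### 2. A distribution on good libraries

Fix $k$ and $M$, and take subspaces attaining Eq. (1). Let $\ell(x)$ be the first index of a nearest subspace, and let $p_l=\Pr(\ell(x)=l)$. Groups with $p_l=0$ are ignored.

Let $(\lambda_{li},e_{li})$, $i\le k$, be the leading eigenpairs of $\mathrm E[xx'\mid\ell(x)=l]$, padded with zeros if $k>N$. Leading eigenspaces minimize the mean squared distance within each group. By optimality in Eq. (1),

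$$
\sum_lp_l\sum_{i\le k}\lambda_{li}=1-\varepsilon.\tag{B1}
$$

On group $l$, define $g_i(x)=e_{li}\cdot x/\sqrt{\lambda_{li}}$, with $g_i=0$ if $\lambda_{li}=0$. Conditionally on $\ell(x)=l$,

$$
\mathrm E[g_i^2]\le1,\qquad\mathrm E[g_ig_{i'}]=0\ \ (i\ne i'),\qquad\mathrm E[g_ix]=\sqrt{\lambda_{li}}\,e_{li}.\tag{B2}
$$

Define a distribution $Q$ on libraries by fixing $k$ and $M$ and setting

$$
l_j=\ell(x_j),\qquad b_j=\frac{g(x_j)+\delta\xi_j}{\sqrt{1+\delta^2}},\qquad j\le n_1,
$$

with independent $\xi_j\sim\mathrm N(0,I_k)$. This distribution is used only in the proof.

Each coordinate $b_{ji}$ contributes

$$
\frac12\left[\frac{g_i(x_j)^2+\delta^2}{1+\delta^2}-1+\ln(1+\delta^{-2})\right]
$$

to the divergence from $\mu_0$. By Eq. (B2),

$$
\mathrm E\,\mathrm{KL}(Q\|\mu_0)\le(k+M)\ln2+n_1\ln M+\frac{n_1k}2\ln(1+\delta^{-2}).\tag{B3}
$$

Under $Q$, the subspace $V_l$ contains the vectors

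$$
u_{li}=\frac1{n_1p_l}\sum_{j\le n_1}\mathbf 1\{\ell(x_j)=l\}\,\big(g_i(x_j)+\delta\xi_{ji}\big)\,x_j.
$$

As in Maurey's sampling argument [26], each is an average of $n_1$ independent vectors. These have mean $\sqrt{\lambda_{li}}\,e_{li}$ and mean squared norm at most $(1+\delta^2)/p_l$. Hence $\eta_{li}=u_{li}-\sqrt{\lambda_{li}}\,e_{li}$ satisfies

$$
\mathrm E\,\eta_{li}=0,\qquad\mathrm E\|\eta_{li}\|^2\le\frac1{n_1}\left(\frac{1+\delta^2}{p_l}-\lambda_{li}\right).
$$

For an independent waveform $x$ in group $l$, write

$$
x-\sum_ig_i(x)u_{li}=\Big(x-\sum_ig_i(x)\sqrt{\lambda_{li}}\,e_{li}\Big)-\sum_ig_i(x)\eta_{li}.
$$

The first term has mean squared norm $1-\sum_i\lambda_{li}$. The cross term has mean zero, because the $\eta_{li}$ are centered and independent of $x$. By Eq. (B2), the second term has mean squared norm at most $\sum_i\mathrm E\|\eta_{li}\|^2$. Summing with weights $p_l$ and using Eq. (B1) gives

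$$
\mathrm E\int\operatorname{dist}^2(x,V_{\ell(x)})\,dQ\le\varepsilon+\frac{kM(1+\delta^2)-1+\varepsilon}{n_1}.\tag{B4}
$$

### 3. The bound on $B_r$

Keeping one term of Eq. (6) gives

$$
-4\ln f_r(\Lambda,x)\le r\operatorname{dist}^2(x,V_{\ell(x)})+k+4\ln M.
$$

Apply Eq. (A1) to $Z_r$. Since $Q$ is independent of the last $n_2$ waveforms,

$$
\mathrm E[B_r]\le\mathrm E\int\operatorname{dist}^2(x,V_{\ell(x)})\,dQ+\frac{k+4\ln M}r+\frac{4\,\mathrm E\,\mathrm{KL}(Q\|\mu_0)}{rn_2}.
$$

Equations (B3) and (B4), with $4\ln2<3$, now give Eq. (9).

For Eq. (10), take $\delta=1$ and $n_1=n_2=m/2$. Then use $1+2\ln2<2.4$ and, for $r\ge16$, $6(k+M)/(mr)\le kM/m$. ∎

## Appendix C: Proof of Theorem 2

### 1. Upper bounds

Take $r=\rho^2$ and $w_r=w_T=1$.

For part (a), the bound follows from Eq. (10).

For part (b), use Eq. (9) with $n_1=\lfloor m/2\rfloor$ and $\delta^2=\sqrt m/\rho$. Its second term is $o(\rho^{-2})$, and the bracket tends to $k$.

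For part (c), use $n_2=\lceil\eta m\rceil$ and $\delta^2=\eta$, with a fixed $0<\eta<1$. The bracket stays bounded, so it contributes $o(1/m)$. Then let $\eta\to0$.

### 2. Components that cannot be recovered

Set $T=0$ and $\phi=\hat s/\rho$. We may assume $\|\phi\|\le1$, since projection onto the unit ball cannot increase the error.

**Lemma.** *Let $x=x^{(1)}+x^{(2)}$, and let $W$ be a random variable, independent of $z$, that determines the catalog and $x^{(1)}$. Suppose that, given $W$, the vector $x^{(2)}$ is uniform on a centered sphere in a subspace orthogonal to $x^{(1)}$ of dimension at least $D$. Then, as $D\to\infty$ at fixed $\rho$, uniformly in $\phi$,*

$$
\mathrm E\|\phi(y)-x\|^2\ge\mathrm E\|x^{(2)}\|^2+\mathrm E\|\phi(\rho x^{(1)}+z)-x^{(1)}\|^2-o(1).
$$

*Proof.* Condition on $W$, and let $D'\ge D$ be the dimension of the subspace. A coordinate $u$ of a uniform unit vector in $\mathbb R^{D'}$ satisfies $\mathrm Eu^{2j+2}=\frac{2j+1}{D'+2j}\mathrm Eu^{2j}$. Comparing power series gives, for $t\ge0$,

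$$
\mathrm Ee^{tu}\le e^{t^2/(2D')},\qquad\mathrm E[ue^{tu}]\le\frac t{D'}\,\mathrm Ee^{tu}.\tag{C1}
$$

Expand

$$
\|\phi-x\|^2=\|\phi-x^{(1)}\|^2+\|x^{(2)}\|^2-2\phi\cdot x^{(2)}.
$$

The $\chi^2$ divergence of the law of $y$ from that of $\rho x^{(1)}+z$ equals $\mathrm E\exp(\rho^2\|x^{(2)}\|^2u)-1$. By Eq. (C1), this is at most $e^{\rho^4/(2D)}-1$. The first term of the expansion is bounded by 4, so replacing $y$ by $\rho x^{(1)}+z$ changes its mean by $o(1)$.

Let $y^{(2)}$ be the projection of $y$ onto the subspace. The second inequality in Eq. (C1) gives $\|\mathrm E[x^{(2)}\mid W,y]\|\le\rho\|y^{(2)}\|/D'$. The mean of the cross term is therefore at most $2\rho\sqrt{D'+\rho^2}/D'=o(1)$ in absolute value. ∎

The lemma implies that, for any population in the class,

$$
R^*\ge\mathrm E\operatorname{dist}^2\big(x,\operatorname{span}(x_1,\dots,x_m)\big).\tag{C2}
$$

To see this, embed the population in $\mathbb R^N$ and apply a Haar-distributed orthogonal matrix. Every rotated population remains in the class, and the worst-case error is at least the average error.

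Let $W$ consist of the unrotated signal, the unrotated catalog and the rotated catalog. Given $W$, the component of the rotated signal orthogonal to the catalog is uniform on a sphere, in a subspace of dimension at least $N-m$. Apply the lemma and let $N\to\infty$.

### 3. The noise terms

In the next three constructions the population may be known, so the catalog is uninformative. We take $x=x^{(1)}+(1-\|x^{(1)}\|^2)^{1/2}v$, where $v$ is an independent uniform unit vector in an orthogonal space whose dimension tends to infinity.

In each case $\mathrm E\|x^{(1)}\|^2=1-\varepsilon$, and $x^{(1)}$ lies in at most $M$ subspaces of dimension $k$. By the lemma, $R^*-\varepsilon$ is at least the Bayes error for estimating $x^{(1)}$ from $\rho x^{(1)}+z$. The $e_i$ below are orthonormal, and $\Phi$ is the standard normal distribution function.

(i) Let $x^{(1)}=\alpha e_0+\rho^{-1}\sum_{i=1}^{k-1}\sigma_ie_i$, with independent random signs $\sigma_i$ and $\alpha^2=1-\varepsilon-(k-1)/\rho^2$. Any estimate gets each sign wrong with probability at least $\Phi(-1)$, and then makes a squared error of at least $\rho^{-2}$. For $k\ge2$,

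$$
R^*-\varepsilon\ge\Phi(-1)\frac{k-1}{\rho^2}\ge\frac k{13\rho^2}.\tag{C3}
$$

(ii) For $M\ge2$, let $x^{(1)}=\alpha e_0+ae_J$, with $J$ uniform on $\{1,\dots,M\}$, $\rho^2a^2=\frac12\ln M$ and $\alpha^2=1-\varepsilon-a^2$. The Bayes error is $a^2(1-\mathrm E\sum_lq_l^2)$, where the $q_l$ are the posterior probabilities of $J$.

Let $\mathcal L_l=\exp(\rho a\,e_l\cdot y-\rho^2a^2/2)$, and let $\mathrm E_0$ denote expectation under pure noise. Then

$$
\mathrm E\sum_lq_l^2=\frac1M\mathrm E_0\frac{\sum_l\mathcal L_l^2}{\sum_l\mathcal L_l}
\le\frac1M\mathrm E_0\Big(\sum_l\mathcal L_l^2\Big)^{1/2}
\le\Big(\frac{e^{\rho^2a^2}}M\Big)^{1/2}=M^{-1/4}.
$$

Hence

$$
R^*-\varepsilon\ge(1-2^{-1/4})\frac{\ln M}{2\rho^2}\ge\frac{\ln M}{13\rho^2}.\tag{C4}
$$

(iii) For part (b), give $x^{(1)}\in\mathbb R^k$ a fixed smooth density $p$, compactly supported in the open unit ball. Choose it with $\mathrm E\|x^{(1)}\|^2=1-\varepsilon$ and finite $I_i=\int(\partial_ip)^2/p$. The van Trees inequality [27] bounds the Bayes error of coordinate $i$ below by $1/(\rho^2+I_i)$. Summing over $i$ completes the proof of Eq. (13).

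### 4. The catalog term

Put $K=kM$ and take orthonormal vectors $e_0,\dots,e_{K-1}$. They can be distributed over $M$ subspaces of dimension $k$. Now let $v$ be chosen uniformly from $D$ further orthonormal vectors and given a random sign, where $D\to\infty$.

For part (a), let $x=v$ with probability $\varepsilon$. Let $x=e_J$ with probability $1/(m+1)$ for each $J\ge1$, and let $x=e_0$ otherwise. Each rare vector is absent from the catalog with probability $[m/(m+1)]^m\ge1/e$. Equation (C2) gives

$$
R^*-\varepsilon\ge\frac{K-1}{e(m+1)}\ge\frac{kM}{9m}.\tag{C5}
$$

The condition $\Delta\le1-\varepsilon$ ensures that this population and those in (i) and (ii) exist. Combining Eqs. (C3)–(C5) gives $\Delta\le(13+13+9)(R^*-\varepsilon)$, which proves part (a).

For part (c), let $x=a_Je_J+c_Jv$, where $J$ has probabilities $p_J$, $a_J^2+c_J^2=1$ and $\sum_Jp_Jc_J^2=\varepsilon$. With probability tending to one as $D\to\infty$, the $m+1$ draws of $v$ are mutually orthogonal.

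If $\nu$ catalog entries then have the same index $J$ as the signal, their Gram matrix is $a_J^2\mathbf 1\mathbf 1'+c_J^2I$. The other entries are orthogonal to them and to the signal. Inverting this matrix gives

$$
\operatorname{dist}^2\big(x,\operatorname{span}(x_1,\dots,x_m)\big)=c_J^2+\frac{a_J^2c_J^2}{c_J^2+\nu a_J^2}.\tag{C6}
$$

This is convex in $\nu$, whose mean is $mp_J$. Equation (C2) therefore implies

$$
m(R^*-\varepsilon)\ge\sum_J\frac{mp_Ja_J^2c_J^2}{c_J^2+mp_Ja_J^2}\longrightarrow\sum_Jc_J^2
$$

as $m\to\infty$. Choose $p_J=a_J^2=\eta$ for $J\ge1$, and fix $p_0$ and $c_0$ by the constraints. As $\eta\to0$, $c_0^2\to\varepsilon$ and the sum tends to $K-1+\varepsilon$. This proves part (c). ∎

## Appendix D: Proofs of Theorems 3 and 4

### 1. Smooth families

Let $k$ be the number of monomials of degree less than $\beta$ in $d$ variables. Divide the parameter space into $M=q^d$ equal cubes. On each cube, the approximating polynomial takes values in a subspace of dimension at most $k$. Since $\mathrm E[\zeta\mid\theta]=0$,

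$$
\varepsilon_{k,M}\le\varepsilon_0+L^2q^{-2\beta}.
$$

Equation (10) with $q=\lceil\min(m^{1/(2\beta+d)},\rho^{1/\beta})\rceil$ gives Eq. (15).

For the lower bounds, let $\theta_1,\dots,\theta_M$ be the centers of the cubes. Take a smooth function $\psi$ supported in $(-\frac12,\frac12)^d$ with $\psi(0)=1$, and set

$$
h(\theta)=\alpha e_0+a\sum_{J=1}^M\psi\big(q(\theta-\theta_J)\big)e_J,\qquad\alpha^2=1-\varepsilon_0-a^2.
$$

The bumps have disjoint supports, so derivatives of order $j\ge1$ are $O(aq^j)$. By Taylor's theorem, the smoothness condition holds when $a\le\gamma q^{-\beta}$, for a constant $\gamma=\gamma(d,\beta,L)>0$.

Let $\theta$ be uniform on the centers and let $\zeta=\sqrt{\varepsilon_0}\,v$, with $v$ as in Appendix C. Then $x=\alpha e_0+ae_J+\sqrt{\varepsilon_0}\,v$. We make three choices of $q$ and $a$.

First take $q=\lceil m^{1/(2\beta+d)}\rceil$ and $a=\gamma q^{-\beta}$. The argument for Eq. (C2) applies, because the class is rotation invariant and the catalog parameters can be included in $W$. Projecting out $e_0$ can only decrease the distance to the catalog span. Equation (C6), which does not require normalization, and $\mathrm E[\nu]a^2\le\gamma^2$ then give an excess error of at least $a^2\varepsilon_0/(\varepsilon_0+\gamma^2)$. This has order $m^{-2\beta/(2\beta+d)}$.

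Next take $q=\lceil\rho^{1/(2\beta)}\rceil$ and $\rho^2a^2=\frac12\ln M$, which is admissible for large $\rho$. This is construction (ii) of Appendix C, and it gives an excess of order $\ln\rho/\rho^2$. The larger of these two bounds is at least half their sum.

Finally, consider a linear filter. Minimizing $\mathrm E\|(I-A)x\|^2+\operatorname{tr}(A'A)/\rho^2$ over $A$ gives the Wiener bound

$$
R\ge\sum_i\frac{\lambda_i}{1+\rho^2\lambda_i},
$$

where the $\lambda_i$ are the eigenvalues of $\mathrm E[xx']$. In our population, $M-1$ eigenvalues equal $a^2/M$ and $D$ eigenvalues equal $\varepsilon_0/D$. Take $q=\lceil\rho^{2/(2\beta+d)}\rceil$ and $a=\gamma q^{-\beta}$, and let $D\to\infty$. The bound becomes at least $\varepsilon_0+(1-1/M)a^2/(1+\gamma^2)$, as claimed. ∎

### 2. Basis and template methods

Let $D=\lceil100\rho^2\rceil$. For a uniform unit vector $\xi\in\mathbb R^D$ and a fixed unit vector $e$, the variable $t=\sqrt D\,e\cdot\xi$ has $\mathrm Et^2=1$ and $\mathrm Et^4\le3$. Thus

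$$
\mathrm E\big[t^2\mathbf 1\{|t|\le3\}\big]=\int_0^9\Pr(\sqrt u<|t|\le3)\,du\ge\frac23.
$$

Half-spaces in $\mathbb R^D$ have Vapnik–Chervonenkis dimension $D+1$. For $M_0$ independent samples, the expected largest difference between empirical and true half-space probabilities is therefore at most an absolute constant times $\sqrt{(D+1)/M_0}$ [28].

The probability in the integral is a signed sum of four half-space probabilities. Consequently there are $M_0=O(D)$ unit vectors $\xi_j$ such that, for every unit vector $e$,

$$
\frac1{M_0}\sum_jt_j^2\,\mathbf 1\{|t_j|\le3\}\ge0.6,\qquad t_j=\sqrt D\,e\cdot\xi_j.\tag{D1}
$$

Define the population as an equal mixture of two parts. The first is uniform on the $\xi_j$. The second is uniform on the unit sphere of an orthogonal subspace of dimension $k=\lceil8\ln(2\rho^4)\rceil$. Then $\varepsilon_{k,M_0+1}=0$, and Eq. (10) gives Eq. (17) for $m\le\rho^4$.

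For a basis method, condition on the catalog. Let $\tau_i$ be the squared norm of the projection of $e_i$ onto $\mathbb R^D$, so that $\sum_i\tau_i=D$.

On the first part of the population, $s_i=e_i\cdot s=\rho\sqrt{\tau_i/D}\,t_j$, where $t_j$ refers to the direction of that projection. When $|t_j|\le3$, we have $|s_i|\le0.3$. The datum $e_i\cdot y$ then has the opposite sign to $s_i$ with probability at least $\Phi(-0.3)>0.38$. In that event the squared error in this coordinate is at least $s_i^2$, because $c_i\ge0$. By Eq. (D1),

$$
R\ge\frac12\sum_i\frac{\tau_i}D\times0.6\times0.38>\frac1{10}.
$$

A template method has relative squared error at least $1-\max_j(x\cdot x_j)^2$. On the second part of the population, the even moments of $\sqrt k\,x\cdot x_j$ are at most those of a standard normal variable. Hence $\mathrm E\exp[k(x\cdot x_j)^2/4]\le\sqrt2$. Jensen's inequality gives

$$
\mathrm E\max_j(x\cdot x_j)^2\le\frac4k\ln(\sqrt2\,m)\le\frac12,
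$$

and so $R\ge1/4$. ∎
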